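\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Jacobians isogenous to reductions of a threefold]
      {Jacobians in the isogeny classes\\
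       of the reductions of an abelian threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a principally polarized abelian threefold over a number field $K$
with a real place, and suppose that all geometric endomorphisms of $A$ are
defined over $K$. We show that for a set of primes of density $1$, the
reduction of $A$ is isogenous over the residue field to the Jacobian of a
smooth plane quartic.
\end{abstract}

\maketitle

\section{Introduction}

An isogeny class of abelian varieties over a field $k$ \emph{contains a
Jacobian} if one of its members is the Jacobian of a smooth curve over $k$.
When $k$ is finite, to know which classes contain Jacobians is to know which
zeta functions curves can have. For surfaces the answer is known: Howe,
Maisner, Nart and Ritzenthaler~\cite{HMNR} found the classes with no principal
polarization, and Howe, Nart and Ritzenthaler~\cite{HNR} then found the classes
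with no Jacobian.

For threefolds the polarization is not the main difficulty. Every simple
isogeny class of threefolds over a finite field contains a principally
polarized variety~\cite{JAG}, and every geometrically indecomposable
principally polarized threefold becomes a Jacobian over the algebraic
closure~\cite{OU}. Over the ground field, however, it may be only the quadratic
twist of a Jacobian. This is \emph{Serre's obstruction}, and no general way is
known to tell from a Weil polynomial whether an isogeny can remove it. In this
paper we show that an isogeny does remove it for almost all reductions of a
fixed threefold.

If $A$ is an abelian variety over a number field and $\frakp$ is a prime of good
reduction, with residue field $\BF_\frakp$, we write $f_\frakp$ for the Weil
polynomial of the reduction.

\begin{theorem}
\label{T:Main}
Let $K$ be a number field with a real place. Let $A$ be a principally polarized
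abelian threefold over $K$ with $\End A=\End A_{\Kbar}$, and let $n\ge1$. For a
set of primes $\frakp$ of natural density $1$, each of $f_\frakp(x)$ and
$f_\frakp(-x)$ is the Weil polynomial of at least $n$ geometrically distinct
smooth plane quartics over $\BF_\frakp$.
\end{theorem}

The theorem applies to threefolds with geometric endomorphism ring $\BZ$, to
threefolds with real multiplication, and to products. For example:

\begin{corollary}
Let $E_1,E_2,E_3$ be elliptic curves over $\BQ$ without complex multiplication,
and suppose that any two of them that are geometrically isogenous are isogenous
over $\BQ$. For a set of primes $p$ of density $1$ there is a smooth plane
quartic over $\BF_p$ whose Jacobian is isogenous to the reduction of
$E_1\times E_2\times E_3$.
\end{corollary}

Earlier work mostly computes the obstruction for one variety, or avoids it in
special families. Serre~\cite{Serre} showed that it is a quadratic character.
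If $A$ is geometrically a Jacobian, this gives a Jacobian in the reduced isogeny
class for half of the primes, and for almost all of them when the character is
trivial. Lachaud, Ritzenthaler and Zykin~\cite{LRZ}, following a suggestion of
Serre, expressed the character by a Siegel modular form, and
Ritzenthaler~\cite{R} evaluated it at particular varieties with complex
multiplication. Howe, Lepr\'evost and Poonen~\cite{HLP} computed it for three
elliptic curves glued along their $2$-torsion. Nart and Ritzenthaler~\cite{NR}
found the supersingular classes in characteristic $2$ that contain Jacobians.

Theorem~\ref{T:Main} rests on the fact that Serre's obstruction is not governed
by the Galois action on torsion points.

\begin{theorem}
\label{T:Torsion}
Let $K$ and $A$ be as in Theorem~\ref{T:Main}, and let $L$ be the field generated
over $K$ by all torsion points of $A$. Consider the principally polarized
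threefolds over $L$ that are isogenous to $A_L$ and are geometrically Jacobians
of plane quartics. Their Serre characters generate an infinite group.
\end{theorem}

This is a form of Hilbert irreducibility for the Torelli map, with an isogeny
class in place of the set of rational points. Analogous theorems for covers of
algebraic groups are due to Zannier~\cite{Z}. Our method is different. If the
character of a variety in the isogeny class came from the torsion field, its
values on complex conjugation at four suitable real conjugates would have
product $1$. We show that the obstruction changes sign along certain paths in
the real moduli space, and we place three of the four conjugates on one side of
a sign change.

We do not obtain a classification like that of~\cite{HNR}.
Theorem~\ref{T:Main} says nothing about any given prime, and its proof uses the
real place in an essential way.

In Section~\ref{S:Real} we find the sign change. In Section~\ref{S:Torsion} we
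prove the relation among the four conjugates. In Section~\ref{S:Frobenius} we
show that almost every Galois element fixes infinitely many varieties for which
the relation fails, and we deduce Theorems~\ref{T:Main} and~\ref{T:Torsion}.

\begin{notation}
We write $G_k$ for the absolute Galois group of a perfect field $k$, and $c$ for
complex conjugation. Compact groups carry their Haar probability measure. For a
symmetric matrix $Y$ we put $Y[v]=v^tYv$. A principally polarized threefold is
\emph{quartic} if it is geometrically isomorphic to the polarized Jacobian of a
smooth plane quartic.
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Serre's obstruction over the real numbers}
\label{S:Real}

In this section we deform a real threefold until its obstruction changes sign.
We begin by recalling the obstruction.

\begin{theorem}[\cite{Serre}]
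\label{T:Serre}
Let $B$ be a quartic threefold over a perfect field $k$. There are a smooth plane
quartic $C$ over $k$, unique up to isomorphism, and a unique character
$\eps_B\colon G_k\to\{\pm1\}$, such that $B$ is the twist of $\Jac C$ by $\eps_B$
as a polarized variety.
\end{theorem}

By uniqueness, the \emph{Serre character} $\eps_B$ is compatible with extension
of the base field, and twisting $B$ by a quadratic character multiplies $\eps_B$
by that character.

Let $B$ be a principally polarized threefold over $\BR$, and write
$B(\BC)=W/\Lambda$. Conjugation acts on $W$, preserves $\Lambda$, and reverses
the symplectic form, so its eigenspaces $W^+$ and $W^-$ are dual Lagrangian
subspaces. Choose a basis of $\Lambda^+=\Lambda\cap W^+$ and extend it to a
symplectic basis of $\Lambda$. The normalized period matrix is
$\tau=\frac12M+iY$ with $M$ integral, and $Y^{-1}$ is the Gram matrix of the
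Hermitian Riemann form on the basis of $\Lambda^+$.

Let $\chi_{18}$ be the product of the $36$ even theta constants
$$
\theta_{m,m'}(\tau)=\sum_{v\in m+2\BZ^3} i^{\,v\cdot m'}e^{\pi i\tau[v]/4},
\qquad m,m'\in\{0,1\}^3,\quad m\cdot m'\ \text{even}.
$$
It is a Siegel modular form of weight $18$ and level $1$, and $B$ is quartic if
and only if $\chi_{18}(\tau)\ne0$; see~\cite{Igusa}. The differentials dual to our
basis of $\Lambda^+$ are defined over $\BR$, so the main theorem of~\cite{LRZ},
for the field $\BR$, reads as follows.

\begin{theorem}[\cite{LRZ}]
The number $\chi_{18}(\tau)$ is real. There is an absolute constant $\kappa=\pm1$
such that $\eps_B(c)=\kappa\sgn\chi_{18}(\tau)$ whenever $B$ is quartic.
\end{theorem}

Call a positive definite real quadratic form on a rational vector space
\emph{separating} if it takes equal values at rational vectors $v$ and $v'$ only
when $v'=\pm v$.

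\begin{lemma}
\label{L:Cusp}
If $Y$ is separating and $M$ is any integral symmetric matrix, then
$\chi_{18}(\frac12M+itY)<0$ for all large $t$.
\end{lemma}

\begin{proof}
Every lattice of rank $3$ has an obtuse superbase, and the sums of subsets of
such a superbase are shortest vectors in their classes modulo $2$~\cite{CS}. The
form $\chi_{18}$ is invariant under $\GL_3(\BZ)$, so we may assume that each
$m\in\{0,1\}^3$ minimizes $Y$ on $m+2\BZ^3$. Since $Y$ is separating, $\pm m$ are
the only minimizers. As $t\to\infty$, the eight constants with $m=0$ therefore
tend to $1$, while for $m\ne0$
$$
\theta_{m,m'}(\tfrac12M+itY)\sim
2\,i^{\,m\cdot m'}e^{\pi iM[m]/8}e^{-\pi tY[m]/4}.
$$
Each nonzero $m$ occurs with four values of $m'$, and
$\sum_mM[m]=4\sum_{i\le j}M_{ij}$, so the factors involving $M$ have product $1$.
Exactly nine pairs have $m\cdot m'=2$, and the others have $m\cdot m'=0$. The
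leading term of the product is thus negative.
\end{proof}

For $\gamma\in\GL(W^+)$, let $[\gamma]$ be the real-linear symplectic automorphism
of $W$ that acts as $\gamma$ on $W^+$ and preserves $W^-$. The lattice
$[\gamma]\Lambda$ is self-dual and stable under $c$, so
$B_\gamma=W/[\gamma]\Lambda$ is again a real principally polarized threefold. Its
period matrix is $\frac12M+iY_\gamma$, where
$Y_\gamma=\gamma^{-1}Y(\gamma^{-1})^t$. We put
$$
\Phi(\gamma)=\kappa\,\chi_{18}(\tfrac12M+iY_\gamma).
$$
This is a real-analytic function of $\gamma$. It is nonzero exactly when
$B_\gamma$ is quartic, and its sign is then $\eps_{B_\gamma}(c)$. We call $\gamma$
\emph{generic} if $Y_\gamma$ and $Y_\gamma^{-1}$ are both separating.

\begin{proposition}
\label{P:Sign}
Let $\gamma_0$ be generic. There are positive real numbers $a$ and $b$ and a
positive multiple $\gamma$ of $\gamma_0$ such that
\begin{equation}
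\label{E:Four}
\Phi(ab\gamma)\,\Phi(a^{-1}b\gamma)\,\Phi(ab^{-1}\gamma)\,
\Phi(a^{-1}b^{-1}\gamma)<0.
\end{equation}
\end{proposition}

\begin{proof}
We have $Y_{t\gamma_0}=t^{-2}Y_{\gamma_0}$, so Lemma~\ref{L:Cusp} shows that
$\Phi(t\gamma_0)$ has sign $-\kappa$ for small $t>0$.

The quadratic twist of $B_{t\gamma_0}$ is the same complex torus with conjugation
$-c$. Its fixed lattice is $[t\gamma_0](\Lambda\cap W^-)$, which has Gram matrix
$t^{-2}P^tY_{\gamma_0}P$ for some nonsingular integral matrix $P$. The twist
therefore has a period matrix
$$
\tfrac12M'+it^2(P^tY_{\gamma_0}P)^{-1}
$$
with $M'$ integral and independent of $t$. Since $Y_{\gamma_0}^{-1}$ is
separating, so is $(P^tY_{\gamma_0}P)^{-1}$. By Lemma~\ref{L:Cusp}, for large $t$
the twist is quartic and its Serre character sends $c$ to $-\kappa$. Hence
$\Phi(t\gamma_0)$ has sign $\kappa$ for large $t$.

The analytic function $t\mapsto\Phi(t\gamma_0)$ thus changes sign at an isolated
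zero $t_0$. Take $a=b=r$ and $\gamma=rt_0\gamma_0$, with $r>1$ close to $1$. The
four factors in~\eqref{E:Four} are the values at $r^3t_0$, $rt_0$, $rt_0$ and
$r^{-1}t_0$, and only the last of these lies below $t_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Serre's obstruction over the torsion field}
\label{S:Torsion}

We now show that~\eqref{E:Four}, for rational $a$, $b$ and $\gamma$, prevents a
Serre character from coming from the torsion field. From here on $K$ and $A$ are
as in Theorem~\ref{T:Main}. We embed $\Kbar$ in $\BC$ so that $K\subset\BR$, and we
use the notation of Section~\ref{S:Real} with $B=A_\BR$.

Let $\Lambda_0=H_1(A(\BC),\BZ)$, let $V=\Lambda_0\otimes\BQ=V^+\oplus V^-$, and let
$T_\ell=\Lambda_0\otimes\BZ_\ell$ be the Tate module. Let $\rho$ be the
representation of $G_K$ on $\prod T_\ell$, with image $\calG$ and kernel $G_L$.

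Through $\rho$, the group $G_K$ permutes the self-dual lattices $\Lambda\subset V$.
If $K_\Lambda$ is the fixed field of the stabilizer of $\Lambda$, then $W/\Lambda$
descends to a principally polarized threefold $A_\Lambda$ over $K_\Lambda$ that is
isogenous to $A$ over $K_\Lambda$. The conjugate of $A_\Lambda$ by $\sigma$ is
$A_{\sigma\Lambda}$. We call $\Lambda$ \emph{quartic} if $A_\Lambda$ is, and we then
write $\eps_\Lambda$ for its Serre character and $\psi_\Lambda$ for the
restriction of $\eps_\Lambda$ to $G_L$. By Theorem~\ref{T:Serre},
\begin{equation}
\label{E:Conjugate}
\eps_{\sigma\Lambda}(\nu)=\eps_\Lambda(\sigma^{-1}\nu\sigma)
\qquad\text{whenever $\nu$ fixes $\sigma\Lambda$.}
\end{equation}
In particular, the map $\Lambda\mapsto\psi_\Lambda$ is equivariant for the natural
action of $\calG$ on the characters of $G_L$.

Next we describe $\calG$. Write $A$, up to isogeny, as a product of simple
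subvarieties that are orthogonal for the polarization. They are defined over $K$
and absolutely simple. The endomorphism algebra of a factor of dimension $d$
commutes with $c$, so it acts on the corresponding $d$-dimensional part of $V^+$.
It is therefore either $\BQ$ or a field of degree $d$. That field is totally
real, because a simple complex abelian surface never has an imaginary quadratic
endomorphism algebra. We identify this part of $V^+$ with $\BQ^d$ in the first
case, and with the field, linearly over that field, in the second. In this way
$V^+$ is identified with a totally real algebra
$$
\calE=\BQ^3,\qquad \calE=\BQ\times F\ \text{($F$ quadratic)},
\qquad\text{or}\qquad\calE=F\ \text{($F$ cubic)}.
$$
Let $R$ be the maximal order of $\calE$, and let $R_\ell=R\otimes\BZ_\ell$.

Let $\calG_\ell$ be the group of symplectic similitudes of $T_\ell$ that commute
with $\End A$. We need the open image theorem in the following form.

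\begin{theorem}
\label{T:Open}
The group $\calG$ is open in $\prod_\ell\calG_\ell$.
\end{theorem}

When $\End A=\BZ$ this is Serre's theorem~\cite{SerreOpen}. In general, the
Mumford--Tate group of $A$ is the group of symplectic similitudes commuting with
$\End A$~\cite{MZ}, and the Mumford--Tate conjecture holds for $A$
(see~\cite{Lombardo}). The kernel of the multiplier is a simply connected
semisimple group, so the Hodge structure is maximal in the sense of~\cite{CM}.
The main theorem of~\cite{CM} says that these last two properties imply that the
adelic image is open.

Fix an integer $N$, divisible by four times the discriminant of $R$, with the
following properties.
\begin{itemize}
\item[(a)] For $\ell\nmid N$, the module $T_\ell$ is the direct sum of the Tate
modules of the simple factors, its $c$-invariant part is $R_\ell$, and isogenous
factors are related by isogenies of degree prime to $\ell$.
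\item[(b)] We have $\calG=\calG_N\times\prod_{\ell\nmid N}\calG_\ell$, where
$\calG_N\subset\prod_{\ell\mid N}\calG_\ell$.
\item[(c)] For $\ell\mid N$, if $\gamma\in\GL(R_\ell)$ and
$\gamma\equiv1\bmod N$, then $[\gamma]T_\ell=T_\ell$.
\end{itemize}
Let $\Gamma$ be the group of $\gamma\in\GL(V^+)$ that satisfy the hypothesis of (c)
at every $\ell\mid N$. For $\gamma\in\Gamma$ we put
$\Lambda_\gamma=[\gamma]\Lambda_0$. The \emph{support} of a lattice is the set of
primes at which it differs from $\Lambda_0$, and the support of $\gamma$ is that
of $\Lambda_\gamma$. It consists of the $\ell\nmid N$ with
$\gamma R_\ell\ne R_\ell$. The lattice $\Lambda_\gamma$ is stable under $c$, and if
$\Phi(\gamma)\ne0$ then it is quartic and
\begin{equation}
\label{E:Real}
\eps_{\Lambda_\gamma}(c)=\sgn\Phi(\gamma).
\end{equation}

Call a prime $\ell\nmid N$ \emph{split} if $R_\ell\cong\BZ_\ell^3$. For such a prime
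let $e_1,e_2,e_3$ be the primitive idempotents of $R_\ell$, listed in the order of
the factors of $\calE$, and let $f_1,f_2,f_3$ be the dual basis of the part of
$T_\ell$ on which $c=-1$. Then $T_\ell$ is an orthogonal sum of \emph{blocks},
each spanned by some of the pairs $e_i,f_i$. A simple factor with endomorphism
ring $\BZ$ gives one block, and a factor with real multiplication of degree $d$
gives $d$ blocks of rank $2$. An element of $\calG_\ell$ is a collection of
similitudes of the blocks with a common multiplier, subject only to the
condition that they agree on the blocks of isogenous elliptic curves.

Let $P_\ell\subset\calG_\ell$ be the kernel of the multiplier. It is a product of
symplectic groups over $\BZ_\ell$. These are generated by transvections, which
are squares, so $P_\ell$ has no subgroup of index $2$. Moreover $P_\ell$ contains
an element $w_\ell$ that interchanges $\BZ_\ell e_i$ and $\BZ_\ell f_i$ for every
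$i$. (The isogenies between elliptic factors respect these lines, because they
commute with $c$.) On $T_\ell$ we have $w_\ell^{-1}cw_\ell=-c$.

\begin{proposition}
\label{P:Relation}
Let $a,b,\gamma\in\Gamma$ have pairwise disjoint supports, where $a$ and $b$ are
positive scalars supported at split primes. If~\eqref{E:Four} holds, then
$\Lambda=\Lambda_{ab\gamma}$ is quartic and $\psi_\Lambda$ is not invariant
under~$\calG$.
\end{proposition}

\begin{proof}
The lattice is quartic because $\Phi(ab\gamma)\ne0$. Suppose that $\psi_\Lambda$
is invariant. Then its kernel $H$ is normal in $G_K$, and $G_L/H$, which has
order at most $2$, is central in $G_K/H$.

Let $S_a$ be the support of $a$. By (b) there is a $\sigma_a\in G_K$ that acts as
$w_\ell$ on $T_\ell$ for $\ell\in S_a$ and trivially on the other Tate modules.
For $\ell\in S_a$ the lattice $\Lambda\otimes\BZ_\ell$ is spanned by the $ae_i$ and
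the $a^{-1}f_i$, and at every other prime replacing $a$ by $a^{-1}$ does not change
the lattice. Thus $\sigma_a\Lambda=\Lambda_{a^{-1}b\gamma}$. Define $S_b$ and
$\sigma_b$ in the same way. The images of $\Lambda$ under $1$, $\sigma_a$,
$\sigma_b$ and $\sigma_a\sigma_b$ are the four lattices
$\Lambda_{a^{\pm1}b^{\pm1}\gamma}$. By \eqref{E:Four}, \eqref{E:Conjugate}
and~\eqref{E:Real},
\begin{equation}
\label{E:Minus}
\prod_{\sigma\in\{1,\sigma_a,\sigma_b,\sigma_a\sigma_b\}}
\eps_\Lambda(\sigma^{-1}c\sigma)=-1.
\end{equation}

Write $\sigma_a^{-1}c\sigma_a=\zeta_ac$ and $\sigma_b^{-1}c\sigma_b=\zeta_bc$. The
element $\zeta_a$ acts as $-1$ on $T_\ell$ for $\ell\in S_a$ and as $1$ elsewhere,
so it fixes $\Lambda$; the same goes for $\zeta_b$. Since $\rho(\zeta_a)$ is
central in $\calG$, taking the commutator of $\zeta_a$ with a lift defines a
homomorphism
$$
\prod_{\ell\in S_b}P_\ell\longrightarrow G_L/H.
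$$
The source has no subgroup of index $2$, so this homomorphism is trivial. Hence
$\sigma_b$ commutes with $\zeta_a$ modulo $H$, and
$$
(\sigma_a\sigma_b)^{-1}c\,(\sigma_a\sigma_b)
=(\sigma_b^{-1}\zeta_a\sigma_b)\,\zeta_bc\equiv\zeta_a\zeta_bc \pmod H.
$$
The character $\eps_\Lambda$ is trivial on $H$, so the product in~\eqref{E:Minus}
equals
$$
\eps_\Lambda(c)\,\eps_\Lambda(\zeta_ac)\,\eps_\Lambda(\zeta_bc)\,
\eps_\Lambda(\zeta_a\zeta_bc)=1.
$$
This is a contradiction.
\end{proof}

Non-invariance is useful because it gives independence for free.

\begin{lemma}
\label{L:Independent}
Let $\Lambda_1,\Lambda_2,\ldots$ be quartic lattices whose supports are pairwise
disjoint and contain no divisor of $N$. If no $\psi_{\Lambda_i}$ is invariant
under $\calG$, then the $\psi_{\Lambda_i}$ are linearly independent over $\BF_2$.
\end{lemma}

\begin{proof}
Suppose that $\psi_{\Lambda_i}$ is a product, possibly empty, of some of the
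others, and let $S$ be the support of $\Lambda_i$. The direct factor
$\prod_{\ell\in S}\calG_\ell$ of $\calG$ fixes $\Lambda_j$ for $j\ne i$, so it fixes
$\psi_{\Lambda_i}$. The complementary factor fixes $\Lambda_i$, so it too fixes
$\psi_{\Lambda_i}$. Then $\psi_{\Lambda_i}$ is invariant, contrary to hypothesis.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lattices fixed by Frobenius}
\label{S:Frobenius}

The variety $A_\Lambda$ contributes to the isogeny class of a reduction of $A$
when Frobenius fixes $\Lambda$. To use Proposition~\ref{P:Relation} we must
therefore satisfy~\eqref{E:Four} with lattices that have a conjugate fixed by a
prescribed element of $\calG$. We first choose a subgroup of $\GL(W^+)$ in which
such lattices are plentiful.

Let $\calE_{>0}$ be the group of totally positive elements of $\calE\otimes\BR$,
acting on $W^+$ by multiplication. Define a unipotent group $U$ over $\BQ$ as
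follows. If $\calE=\BQ^3$, it is the group of upper triangular unipotent
matrices. If $\calE=\BQ\times F$, its rational points are the maps
$$
u_\phi\colon(x_1,x')\longmapsto(x_1+\Tr(\phi x'),\,x'),\qquad \phi\in F.
$$
If $\calE$ is a field, $U$ is trivial.

\begin{lemma}
\label{L:Generic}
The group $\calE_{>0}\,U(\BR)$ contains a generic element.
\end{lemma}

\begin{proof}
If $\calE=\BQ^3$ then the group acts transitively on positive definite forms, and
almost every form is separating and has a separating inverse.

Otherwise $\calE$ acts by Rosati-symmetric endomorphisms of $A$, so its three
eigenlines in $W^+$ are orthogonal for the Riemann form. For $\gamma=du$, the
forms $Y_\gamma^{-1}$ and $Y_\gamma$ are then $\sum y_i\xi_i^2$ and
$\sum y_i^{-1}(\xi_i^*)^2$. Here the $\xi_i(x)$ are the three real coordinates of
$ux$, the $\xi_i^*$ are the dual basis, and the $y_i$ range over all positive
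numbers as $d$ varies. For almost all $(y_i)$, two rational vectors have the same
value under one of these forms only if they have the same value under each of
its three summands. It is thus enough to choose $u$ so that some $\xi_i$ and some
$\xi_j^*$ are injective on rational vectors.

Identify $\calE$ with its dual by the trace. If $\calE$ is a field, then the
$\xi_i$ and $\xi_i^*$ are its real embeddings. If $\calE=\BQ\times F$, and
$\iota_2,\iota_3$ are the real embeddings of $F$, then
$$
\xi_1(x_1,x')=x_1+s_2\iota_2(x')+s_3\iota_3(x'),\qquad
\xi_2^*(x_1,x')=\iota_2(x')-s_2x_1,
$$
where $(s_2,s_3)\in\BR^2$ are the coordinates of $u$. Both maps are injective on
$\BQ\times F$ for almost all $(s_2,s_3)$.
\end{proof}

For a split prime $\ell$, let $D_\ell\subset\calG_\ell$ be the subgroup of elements
that are diagonal in the basis $e_i,f_i$, and let $X_\ell$ be the union of the
conjugates of $D_\ell$ in $\calG_\ell$. For $i\ne j$ let $u_{ij}(x)$ be the
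elementary matrix with entry $x$ in position $(i,j)$, relative to $e_1,e_2,e_3$.
Let $X_\ell^{ij}$ be the set of $g\in\calG_\ell$ that, for every
$x\in\ell^{-1}\BZ_\ell$, fix some $\calG_\ell$-translate of the lattice
$[u_{ij}(x)]T_\ell$.

\begin{lemma}
\label{L:Measure}
There is a $\delta>0$ such that, for all large split primes $\ell$, the set
$X_\ell$ has measure at least $\delta$ and each $X_\ell^{ij}$ has measure at least
$\delta/\ell$.
\end{lemma}

\begin{proof}
Use a bar for reduction modulo $\ell$. Call an element of $\overline{\calG}_\ell$
\emph{regular} if on each block its eigenvalues are distinct and lie in
$\BF_\ell$. If $\overline g$ is regular, then Hensel's lemma decomposes each block
into eigenlines for $g$. The symplectic form pairs these lines off, so
$g\in X_\ell$. A regular element of $\overline D_\ell$ has centralizer
$\overline D_\ell$, and it is conjugate to at most $48$ elements of
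$\overline D_\ell$. Hence, for any set $Z$ of regular elements of
$\overline D_\ell$, the $g$ with $\overline g$ conjugate into $Z$ have measure at
least $\#Z/(48\,\#\overline D_\ell)$. The regular elements make up a proportion
$1-O(1/\ell)$ of $\overline D_\ell$, which proves the first claim.

Suppose that $e_i$ and $e_j$ lie in the same block, of rank $2d$. Then
$\calG_\ell$ contains $[h]$ for every $h$ in the group $\GL_d(\BZ_\ell)$ of that
block. By the theory of elementary divisors, $[u_{ij}(x)]T_\ell$ is a translate of
a lattice fixed by $D_\ell$. So $X_\ell\subset X_\ell^{ij}$.

Suppose instead that they lie in different blocks. An element of $D_\ell$ fixes
$[u_{ij}(x)]T_\ell$ if its eigenvalues on $e_i$ and $e_j$ are congruent modulo
$\ell$. The regular elements of $\overline D_\ell$ for which these two eigenvalues
are equal make up a proportion at least $(1-O(1/\ell))/\ell$, and we take them
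for $Z$.
\end{proof}

We also need Hecke's theorem on the distribution of prime elements
(\cite{Hecke}; see also~\cite{Mitsui}). It says that if $F'$ is a totally real
field and $\Omega$ is a nonempty open set of totally positive elements of
$F'\otimes\BR$, then for all large $t$ the set $t\Omega$ contains an integer
$\varpi\equiv1\bmod N$ of $F'$ whose norm is a prime $\ell$.

If $F'$ is a factor of $\calE$ then such an $\ell$ is split. Indeed
$\ell\equiv1\bmod N$, so the discriminant of $R$ is a square modulo $\ell$, and
$R$ has a prime of degree $1$ over $\ell$. By taking a quotient of two such
elements in each factor, we see that every nonempty open subset of $\calE_{>0}$
contains infinitely many elements of $\calE^\times\cap\Gamma$ with pairwise
disjoint supports, each support consisting of at most six split primes.

Call $g=(g_\ell)\in\calG$ \emph{typical} if the following conditions hold.
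\begin{itemize}
\item[(i)] For all $i\ne j$ there are infinitely many split primes $\ell$ with
$g_\ell\in X_\ell^{ij}$.
\item[(ii)] Every nonempty open subset of $\calE_{>0}$ contains infinitely many
$d\in\calE^\times\cap\Gamma$, with pairwise disjoint supports, such that every
$\ell$ in the support of $d$ is split and has $g_\ell\in X_\ell$.
\end{itemize}
By (b), the components $g_\ell$ with $\ell\nmid N$ are independent. The sum of
$1/\ell$ over the split primes diverges, and it suffices to check (ii) on a
countable base of open sets. Lemma~\ref{L:Measure} and the Borel--Cantelli lemma
therefore show that almost every $g$ is typical.

\begin{proposition}
\label{P:Fixed}
Let $g\in\calG$ be typical, and let $S$ be a finite set of primes containing the
divisors of $N$. Then $g$ fixes a quartic lattice $\Lambda$, with support disjoint
from $S$, such that $\psi_\Lambda$ is not invariant under $\calG$.
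\end{proposition}

\begin{proof}
By Lemma~\ref{L:Generic} and Proposition~\ref{P:Sign}, inequality~\eqref{E:Four}
holds, with $\gamma=du$, on a product of nonempty open sets of $a>0$, of $b>0$, of
$d\in\calE_{>0}$ and of $u\in U(\BR)$.

We first choose $u\in U(\BQ)\cap\Gamma$ in its open set, with support disjoint from
$S$, so that at each $\ell$ in its support
\begin{equation}
\label{E:Local}
uR_\ell=u_{ij}(x)R_\ell\quad\text{and}\quad g_\ell\in X_\ell^{ij}
\qquad\text{for some $i\ne j$ and $x\in\ell^{-1}\BZ_\ell$.}
\end{equation}
If $\calE$ is a field we take $u=1$.

If $\calE=\BQ\times F$, take a large split $\ell$ with $g_\ell\in X_\ell^{12}$, and
let $\frakl$ be the prime of $F$ over $\ell$ that corresponds to $e_2$. Every
$u_\phi$ with $\phi\in N\frakl^{-1}$ satisfies~\eqref{E:Local}. By the finiteness of
the class number and the unit theorem, the lattice $N\frakl^{-1}$ has covering
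radius $O(\ell^{-1/2})$ in $F\otimes\BR$. So one of these $u_\phi$ lies in the open
set.

If $\calE=\BQ^3$, take distinct large primes $\ell_{12},\ell_{23},\ell_{13}$ such that
$g_\ell\in X_\ell^{ij}$ for $\ell=\ell_{ij}$, and let
$$
u=\left[\begin{matrix}1&x&z\\0&1&y\\0&0&1\end{matrix}\right],\qquad
x\in\frac{N}{\ell_{12}}\BZ,\quad y\in\frac{N}{\ell_{23}}\BZ,\quad
z\in z_0+\frac{N}{\ell_{13}}\BZ,
$$
where $z_0\in(N/\ell_{12})\BZ$ is chosen so that $z_0-xy$ is integral at
$\ell_{12}$. The matrices $u_{12}(-x)u$, $u_{23}(-y)u$ and $u_{13}(-z)u$ are integral
at $\ell_{12}$, $\ell_{23}$ and $\ell_{13}$ respectively, so~\eqref{E:Local} holds.
When the primes are large, we can choose $x$, $y$ and then $z$ so that $u$ lies in
the open set.

Next we use (ii) to choose $d$ in its open set, and we use (ii) twice more to
choose $a$ and $b$ in theirs, as norms of elements of $\calE$. We can arrange that
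$S$ and the supports of $u$, $d$, $a$, $b$ are pairwise disjoint. By
Proposition~\ref{P:Relation}, the lattice $\Lambda'=\Lambda_{abdu}$ is quartic and
$\psi_{\Lambda'}$ is not invariant.

At a prime $\ell$ in the support of $a$, $b$ or $d$, the lattice
$\Lambda'\otimes\BZ_\ell$ is spanned by multiples of the $e_i$ and $f_i$, so it is
fixed by $D_\ell$; and $g_\ell\in X_\ell$. At a prime in the support of $u$, the
element $abd$ is a diagonal unit, so by~\eqref{E:Local} the lattice has the form
$[u_{ij}(x')]T_\ell$ with $x'\in\ell^{-1}\BZ_\ell$; and $g_\ell\in X_\ell^{ij}$. In
both cases $g_\ell$ fixes a $\calG_\ell$-translate of $\Lambda'\otimes\BZ_\ell$. At
all other primes $\Lambda'$ agrees with $\Lambda_0$. By (b), the element $g$ fixes
$\Lambda=h\Lambda'$ for some $h\in\calG$. This lattice has the same support as
$\Lambda'$, and $\psi_\Lambda=h\psi_{\Lambda'}$ is not invariant.
\end{proof}

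We can now prove the theorems. Let $\sigma\in G_K$ have typical image in $\calG$.
Applying Proposition~\ref{P:Fixed} repeatedly, and then
Lemma~\ref{L:Independent}, we find quartic lattices $\Lambda_1,\Lambda_2,\ldots$
fixed by $\sigma$ whose characters $\psi_{\Lambda_i}$ are linearly independent.
This proves Theorem~\ref{T:Torsion}.

For $\nu\in G_L$ the element $\sigma\nu$ fixes the same lattices, and
$$
\eps_{\Lambda_i}(\sigma\nu)=\eps_{\Lambda_i}(\sigma)\,\psi_{\Lambda_i}(\nu).
$$
As $\nu$ varies over $G_L$, these are independent and uniformly distributed
signs. For almost every $\nu$, both signs therefore occur infinitely often.

For a finite Galois-stable set $\calL$ of quartic lattices, let $Z(\calL)$ be the
set of $\sigma\in G_K$ with the following property: for each sign $s$, there are
$n$ lattices $\Lambda\in\calL$ fixed by $\sigma$, with distinct characters
$\psi_\Lambda$ and with $\eps_\Lambda(\sigma)=s$. This set is open, closed, and
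stable under conjugation. By the preceding paragraph and Fubini's theorem, the
union of the sets $Z(\calL)$ has measure $1$. There are only countably many
lattices, so for any $\eta>0$ we can choose $\calL$ such that $Z(\calL)$ has
measure greater than $1-\eta$. By Chebotarev's theorem, the primes whose
Frobenius class lies in $Z(\calL)$ have density greater than $1-\eta$.

For $\Lambda\in\calL$, let $C_\Lambda$ be the quartic over $K_\Lambda$ given by
Theorem~\ref{T:Serre}. If $C_\Lambda$ and $C_{\Lambda'}$ are geometrically
isomorphic, then so are the polarized varieties $A_\Lambda$ and $A_{\Lambda'}$. All
their torsion points are rational over $L$, so the isomorphism is defined over
$L$, and $\psi_\Lambda=\psi_{\Lambda'}$. After discarding finitely many primes, we
may thus assume that the fields $K_\Lambda$ and characters $\eps_\Lambda$ are
unramified, that $A$ has good reduction, that every $C_\Lambda$ reduces to a
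smooth plane quartic, and that curves with distinct characters $\psi_\Lambda$ have
geometrically distinct reductions.

Let $\sigma\in Z(\calL)$ be a Frobenius element at a place of $\Kbar$ over a
remaining prime $\frakp$. If $\sigma$ fixes $\Lambda$, then the induced place of
$K_\Lambda$ has residue field $\BF_\frakp$. The reduction of $A_\Lambda$ at this
place is isogenous over $\BF_\frakp$ to that of $A$, and it is the twist of the
Jacobian of the reduction of $C_\Lambda$ by the sign $s=\eps_\Lambda(\sigma)$. The
reduction of $C_\Lambda$ therefore has Weil polynomial $f_\frakp(sx)$, and we obtain
$n$ geometrically distinct quartics for each value of $s$. Since $\eta$ was
arbitrary, Theorem~\ref{T:Main} follows.\qed

\begin{thebibliography}{99}

\bibitem{CM}
A.~Cadoret and B.~Moonen,
\emph{Integral and adelic aspects of the Mumford--Tate conjecture},
J. Inst. Math. Jussieu \textbf{19} (2020), 869--890.

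\bibitem{CS}
J.~H. Conway and N.~J.~A. Sloane,
\emph{Low-dimensional lattices VI. Voronoi reduction of three-dimensional
lattices},
Proc. Roy. Soc. London Ser. A \textbf{436} (1992), 55--68.

\bibitem{Hecke}
E.~Hecke,
\emph{Eine neue Art von Zetafunktionen und ihre Beziehungen zur Verteilung der
Primzahlen II},
Math. Z. \textbf{6} (1920), 11--51.

\bibitem{JAG}
E.~W. Howe,
\emph{Kernels of polarizations of abelian varieties over finite fields},
J. Algebraic Geom. \textbf{5} (1996), 583--608.

\bibitem{HLP}
E.~W. Howe, F.~Lepr\'evost, and B.~Poonen,
\emph{Large torsion subgroups of split Jacobians of curves of genus two or
three},
Forum Math. \textbf{12} (2000), 315--364.

\bibitem{HMNR}
E.~W. Howe, D.~Maisner, E.~Nart, and C.~Ritzenthaler,
\emph{Principally polarizable isogeny classes of abelian surfaces over finite
fields},
Math. Res. Lett. \textbf{15} (2008), 121--127.

\bibitem{HNR}
E.~W. Howe, E.~Nart, and C.~Ritzenthaler,
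\emph{Jacobians in isogeny classes of abelian surfaces over finite fields},
Ann. Inst. Fourier \textbf{59} (2009), 239--289.

\bibitem{Igusa}
J.~Igusa,
\emph{Modular forms and projective invariants},
Amer. J. Math. \textbf{89} (1967), 817--855.

\bibitem{LRZ}
G.~Lachaud, C.~Ritzenthaler, and A.~Zykin,
\emph{Jacobians among abelian threefolds: a formula of Klein and a question of
Serre},
Math. Res. Lett. \textbf{17} (2010), 323--333.

\bibitem{Lombardo}
D.~Lombardo,
\emph{On the $\ell$-adic Galois representations attached to nonsimple abelian
varieties},
Ann. Inst. Fourier \textbf{66} (2016), 1217--1245.

\bibitem{Mitsui}
T.~Mitsui,
\emph{Generalized prime number theorem},
Jpn. J. Math. \textbf{26} (1956), 1--42.

\bibitem{MZ}
B.~Moonen and Yu.~Zarhin,
\emph{Hodge classes on abelian varieties of low dimension},
Math. Ann. \textbf{315} (1999), 711--733.

\bibitem{NR}
E.~Nart and C.~Ritzenthaler,
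\emph{Jacobians in isogeny classes of supersingular abelian threefolds in
characteristic $2$},
Finite Fields Appl. \textbf{14} (2008), 676--702.

\bibitem{OU}
F.~Oort and K.~Ueno,
\emph{Principally polarized abelian varieties of dimension two or three are
Jacobian varieties},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{20} (1973), 377--381.

\bibitem{R}
C.~Ritzenthaler,
\emph{Explicit computations of Serre's obstruction for genus-$3$ curves and
application to optimal curves},
LMS J. Comput. Math. \textbf{13} (2010), 192--207.

\bibitem{Serre}
J.-P. Serre, Appendix to K.~Lauter,
\emph{Geometric methods for improving the upper bounds on the number of rational
points on algebraic curves over finite fields},
J. Algebraic Geom. \textbf{10} (2001), 19--36.

\bibitem{SerreOpen}
J.-P. Serre,
\emph{Lettre \`a Marie-France Vign\'eras du 10/2/1986},
\OE uvres IV, Springer, 2000, no.~137.

\bibitem{Z}
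U.~Zannier,
\emph{Hilbert irreducibility above algebraic groups},
Duke Math. J. \textbf{153} (2010), 397--425.

\end{thebibliography}

\end{document}
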